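\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\baselineskip=15.5pt

\title[Periods and monodromy of logarithmic systems]{Periods and the monodromy map
for logarithmic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected complex reductive group. Aprodu, Biswas, Dumitrescu and Heller gave
conditions under which the monodromy map, defined on logarithmic connections on the trivial
$G$--bundle over a varying Riemann surface of genus $g$ with $d$ marked points, is generically
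an immersion, and conditions under which it is nowhere one. We give a short and elementary
proof of their theorem. The monodromy is replaced by its first order term, the period map, and
the resulting condition is checked by multiplying monomials on explicit curves. The proof also
yields the optimal range: if $d\geq 2$ and $3g-3+d>0$, then the monodromy map is generically an
immersion if and only if $g\cdot\dim G\geq 3g-3+d$. When $d=1$ and $g\geq 2$, generic
immersivity can hold only after the marked point is forgotten, and it is proved in that form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about the Riemann--Hilbert correspondence is whether the monodromy of a linear
differential system determines, at least locally, both the system and the Riemann surface
carrying it.

We begin with the setting and the earlier results. Throughout, $G$ is a connected reductive
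complex affine algebraic group of dimension $n>0$, with Lie algebra $\fg$. A \emph{logarithmic
$\fg$--differential system} is a triple $(X,D,A)$, where $(X,D)$ is a point of the
Teichm\"uller space $\cT_{g,d}$ of genus $g$ surfaces with $d$ marked points, and
$A\in H^0(X,K_X(D))\otimes\fg$. It defines the connection $\dd+A$ on the trivial bundle
$X\times G$. Taking monodromy gives a holomorphic map $\theta$ from the orbifold of irreducible
systems, up to conjugation, to the character variety of the punctured surface.

For $d=0$, Calsamiglia, Deroin, Heu and Loray showed that $\theta$ is a local biholomorphism
when $g=2$ and $G=\mathrm{SL}(2,\CC)$ \cite{CDHL}. Biswas and Dumitrescu showed that it is
generically an immersion when $g\geq 2$ and $n\geq 3$ \cite{BD}. For $d\geq 1$, the theorem of
Aprodu, Biswas, Dumitrescu and Heller \cite[Theorem 1.1]{ABDH} asserts that $\theta$ is
\begin{itemize}
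\item generically an immersion if $g\geq 2$ and $n\geq d+2$, or if $g=1$ and $n\geq d$;
\item nowhere an immersion if $g=0$, or if $g\geq 1$ and $n<(3g-3+d)/g$.
\end{itemize}

The purpose of this paper is to give a simpler proof of that theorem. The proof gives the
following sharper statement (see Theorem \ref{thm-main}). Here \emph{generically} means outside
a nowhere dense closed analytic subset.

\begin{theorem}\label{thm-intro}
Suppose that $3g-3+d>0$.
\begin{enumerate}
\item If $d\geq 1$ and $gn<3g-3+d$, then the monodromy map is nowhere an immersion.

\item If $gn\geq 3g-3+d$, and either $d\geq 2$ or $g=d=1$, then the monodromy map is
generically an immersion.

\item Let $g\geq 2$ and $n\geq 3$. For $d=0$, the monodromy map is generically an immersion.
For $d=1$, it factors through the map forgetting the marked point, and the induced map is
generically an immersion.
\end{enumerate}
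\end{theorem}

Part (1) is the negative half of the theorem of \cite{ABDH}. Parts (2) and (3) contain the
positive half, because
$$
g(d+2)-(3g-3+d)\,=\,(g-1)(d-1)+2\,>\,0\qquad (g,\,d\geq 1).
$$
For $d\geq 2$, the cases left open in \cite{ABDH} are now decided. For instance, when $g\geq 2$
the group $\mathrm{SL}(2,\CC)$ allows $d=2$ and $d=3$, and no larger value.

The case $d=1$, $g\geq 2$ requires care. By the residue theorem $A$ has no pole at a single
marked point, so moving that point does not change the monodromy. If its position is counted as
a parameter, then $\theta$ is nowhere an immersion, and the literal statement of
\cite[Theorem 1.1]{ABDH} fails in this case. In \cite[Remark 4.2]{ABDH} the case is handled by
identifying the spaces of systems for $d=1$ and $d=0$. Part (3) is the assertion with this
identification made. We prove it directly, so the main theorem of \cite{BD} is reproved as well.

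The proof has two steps. Call a family $\omega_1,\ldots,\omega_m\in H^0(X,K_X(D))$
\emph{spanning} if
\begin{equation}\label{span}
\omega_1\cdot H^0(X,K_X)+\cdots+\omega_m\cdot H^0(X,K_X)\,=\,H^0(X,K_X^2(D)).
\end{equation}
First, the monodromy of $\dd+tA$ along a loop $\gamma$ is $1+t\int_\gamma A+O(t^2)$. So it
suffices to find one point where the ordinary period map is an immersion, and by Stokes' theorem
any $A$ whose components are spanning will do. Second, we write down spanning triples for
$d=0,2,3$, and observe that each additional form allows $g$ additional marked points.

Condition \eqref{span} is the one found in \cite{BD} and \cite{ABDH}. There it is derived from
the hypercohomological description of the isomonodromy foliation on a moduli space of
connections on varying principal bundles. It is then verified using a theorem of Lazarsfeld
\cite[Theorem 1.1]{Gi} and, in \cite{ABDH}, the theorems of Green \cite[Theorem (4.e.1)]{Gr}
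and Clifford. For $G=\mathrm{SL}(2,\CC)$ and $d=0$, Markovi\'c and To\v{s}i\'c \cite{MT}
obtained the same condition from Beltrami differentials and twisted de Rham cohomology; they too
quote \cite{Gi} for genericity. Those papers describe the kernel of $\dd\theta$ at every point,
which is more than a generic statement requires. We use no deformation theory of bundles or
local systems, and no theorem on products of differentials, not even Max Noether's (for which
see \cite[III.11.20]{FK}). Apart from the facts needed to define $\theta$, recalled in Section
\ref{sec-systems}, only textbook material is assumed.

Several of the ingredients are known. The variation of periods goes back to Rauch \cite{Ra}.
Our computation of it is the untwisted analogue, with poles, of the one in \cite{MT}, and the
case of triples of holomorphic forms was treated by D\'eev \cite{De}. Rescaling the monodromy
near the trivial connection is a standard device, used for example in \cite{HHT}. The bases of
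differentials on cyclic covers of the line are classical. Lemma \ref{lem-poles} refines the
treatment of polar parts in \cite[Lemma 4.7]{ABDH}, where each additional pole takes one form.

Section \ref{sec-systems} defines the monodromy map. Section \ref{sec-periods} compares it with
the period map. Section \ref{sec-main} proves the main theorem and ends with the constructions
of spanning families.

\section{Logarithmic differential systems and their monodromy}\label{sec-systems}

\subsection{Logarithmic differential systems}

Fix $g,d\geq 0$ with $3g-3+d>0$. We use the following standard facts
\cite[Chapter 6]{Hu}. The space $\cT_{g,d}$ is a connected complex manifold, carrying a
universal family of Riemann surfaces with $d$ disjoint holomorphic sections. Its cotangent space
at $(X,D)$ is $H^0(X,K_X^2(D))$, and
\begin{equation}\label{dimQ}
\dim\cT_{g,d}\,=\,\dim H^0(X,K_X^2(D))\,=\,3g-3+d.
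\end{equation}
Explicitly, take a smooth path of complex structures on $X$, with $D$ fixed, whose Beltrami
differentials are $\tau\mu+o(\tau)$. Its tangent vector in $\cT_{g,d}$ at $\tau=0$ vanishes if
and only if $\int_X q\mu=0$ for all $q\in H^0(X,K_X^2(D))$.

The systems $s=(X,D,A)$ form the total space $\cS=\cS_{g,d}$ of a holomorphic vector bundle over
$\cT_{g,d}$, on which $G$ acts through its adjoint action on $\fg$. For $t\in\CC$ we write
$ts=(X,D,tA)$. By the Riemann--Roch theorem,
\begin{equation}\label{dimS}
\dim\cS\,=\,3g-3+d+n(g+d-1)\qquad\text{if } d\geq 1.
\end{equation}
Fix a basis of $\fg$, and let $\omega_1,\ldots,\omega_n$ be the components of $A$. We call $s$
\emph{spanning} if they satisfy \eqref{span}.

We will use twice that
\begin{equation}\label{inj}
H^0(X,K_X(D))\,\longrightarrow\,H^1(X\setminus D,\CC)\quad\text{is injective.}
\end{equation}
Indeed, a form in the kernel has no residues and hence no poles. Its primitive is then a
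holomorphic function on $X$, which must be constant.

\subsection{Character variety}

Let $\Gamma$ be the fundamental group of the punctured surface, with standard generators
$\gamma_1,\ldots,\gamma_N$. Here $N=2g+d-1$ if $d\geq 1$, and $N=2g$ if $d=0$. Thus
$\Hom(\Gamma,G)\subset G^N$. A representation is \emph{irreducible} if its image lies in no
proper parabolic subgroup. The irreducible representations form a smooth Zariski open subset of
$\Hom(\Gamma,G)$, on which the quotient of $G$ by its center $Z$ acts properly with finite
stabilizers \cite{JM}, \cite{Si}. The quotient orbifold is the character variety
$\mathcal R_G$. As usual, the tangent space of such an orbifold is the tangent space upstairs
modulo the tangent space of the orbit.

\subsection{The monodromy map}

Over a small ball $U\subset\cT_{g,d}$, choose as base point a holomorphic section of the
universal family avoiding the marked points. Embed $G$ in some $\mathrm{GL}(V)$. For
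$s=(X,D,A)\in\cS|_U$, let $M_j(s)$ be the final value of the solution of
\begin{equation}\label{ode}
\dd F\,=\,FA
\end{equation}
along $\gamma_j$, with initial value $1$. Solutions of linear differential equations depend
holomorphically on parameters, so
$$
M\,=\,(M_1,\ldots,M_N)\,:\,\cS|_U\,\longrightarrow\,\Hom(\Gamma,G)\,\subset\,G^N
$$
is holomorphic. It is also $G$--equivariant.

The set $\cS^{\rm ir}$ of systems with irreducible monodromy is the complement of a closed
analytic subset of the connected manifold $\cS$. Hence it is connected and dense, unless it is
empty. The locally defined maps $M$ induce the monodromy map
\begin{equation}\label{theta}
\theta\,:\,\cS^{\rm ir}/G\,\longrightarrow\,\mathcal R_G.
\end{equation}

\begin{lemma}\label{lem-kernel}
For $s\in\cS^{\rm ir}$ lying over $U$, the kernels of $\dd M(s)$ and $\dd\theta([s])$ are
isomorphic.
\end{lemma}

\begin{proof}
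The stabilizer of $s$ contains $Z$ and is contained in the stabilizer of $M(s)$. So both
stabilizers have the same Lie algebra as $Z$. Therefore $\dd M(s)$ maps the tangent space of the
orbit of $s$ isomorphically onto that of the orbit of $M(s)$. Passing to the quotients by these
two subspaces does not change the kernel.
\end{proof}

\section{The period map}\label{sec-periods}

Define
$$
\Per\,:\,\cS|_U\,\longrightarrow\,\fg^N,\qquad
(X,D,A)\,\longmapsto\,\Big(\int_{\gamma_1}A,\,\ldots,\,\int_{\gamma_N}A\Big).
$$
The solution of \eqref{ode} for $tA$ is $1+t\int A+O(t^2)$. Consequently,
\begin{equation}\label{psi}
\Psi_t(s)\,:=\,\Big(\frac{M_j(ts)-1}{t}\Big)_{1\leq j\leq N}\,\in\,\mathrm{End}(V)^N
\end{equation}
extends holomorphically to all $(t,s)\in\CC\times\cS|_U$, with $\Psi_0=\Per$.

\begin{proposition}\label{prop-period}
Let $s\in\cS|_U$ be spanning. Then $\Per$ is an immersion at $s$, and $M$ is an immersion at
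$ts$ for all sufficiently small $t\neq 0$.
\end{proposition}

\begin{proof}
Take $v\in\ker\dd\Per(s)$, and a smooth path $(X_\tau,D_\tau,A_\tau)$ in $\cS$ passing through
$s=(X,D,A)$ at $\tau=0$ with velocity $v$. Near each marked point, choose a fiberwise holomorphic
coordinate $z$ on the family which vanishes at that point. By a partition of unity, lift
$\partial/\partial\tau$ to a vector field on the family which annihilates these coordinates near
the marked points. Its flow identifies $(X_\tau,D_\tau)$ smoothly with $(X,D)$, and the
identification is holomorphic near $D$. Let $\mu_\tau=\tau\mu+o(\tau)$ be the Beltrami
differential of $X_\tau$; it vanishes near $D$.

Let $\omega_\tau$ be a component of $A_\tau$, viewed as a closed form on $X\setminus D$. Write
$\omega$ and $\dot\omega$ for its value and its derivative at $\tau=0$. Since $\dd\Per(v)=0$, the
closed form $\dot\omega$ has no periods. Hence $\dot\omega=\dd u$ for a smooth function $u$ on
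$X\setminus D$. Near a point of $D$ we have $\dot\omega=h(z)\,\dd z/z$ with $h$ holomorphic, and
exactness forces $h(0)=0$. So $u$ extends smoothly to $X$.

The form $\omega_\tau$ is of type $(1,0)$ on $X_\tau$. In terms of types on $X$, this says that
$\omega_\tau^{0,1}=\mu_\tau\,\omega_\tau^{1,0}$. Differentiating at $\tau=0$ gives
$\overline\partial u=\mu\omega$. By Stokes' theorem, for every $\alpha\in H^0(X,K_X)$,
$$
\int_X(\alpha\omega)\mu\,=\,\int_X\alpha\wedge\overline\partial u\,=\,-\int_X\dd(u\alpha)\,=\,0.
$$
As $\omega$ runs over the components of $A$, the products $\alpha\omega$ span $H^0(X,K_X^2(D))$.
Hence $v$ projects to zero in the tangent space of $\cT_{g,d}$, that is, $v$ is tangent to the
fiber $H^0(X,K_X(D))\otimes\fg$. On this fiber $\Per$ is linear, and it is injective by
\eqref{inj}. Thus $v=0$.

We have shown that $\dd\Psi_0(s)$ is injective. By continuity, so is $\dd\Psi_t(s)$ for small
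$t$. For $t\neq 0$, multiplication by $t$ is an automorphism of $\cS|_U$, so \eqref{psi} shows
that $\dd M(ts)$ is injective.
\end{proof}

The next lemma serves only to show that the main theorem is not vacuous.

\begin{lemma}\label{lem-nonempty}
The set $\cS^{\rm ir}$ is empty if and only if $g=d=1$ and $G$ is not a torus.
\end{lemma}

\begin{proof}
A torus has no proper parabolic subgroup, so assume that $G$ is not a torus. If $g=d=1$, then
$A=\xi\,\dd z$ for some $\xi\in\fg$. As $\xi$ lies in a Borel subalgebra, the monodromy is
reducible.

In all other cases there are two independent forms $\eta_1,\eta_2\in H^0(X,K_X(D))$. The proper
parabolic subalgebras of $\fg$ are parametrized by finitely many projective varieties $G/P$.
Since $\dim G/P+2\dim P<2n$, some pair $\xi_1,\xi_2\in\fg$ is contained in none of these
subalgebras. Put $s=(X,D,\eta_1\xi_1+\eta_2\xi_2)$. By \eqref{inj}, the span of the periods
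$\Per_j(s)$ contains $\xi_1$ and $\xi_2$.

If $\cS^{\rm ir}$ were empty, then for each $t\neq 0$ the operators
$(\mathrm{Ad}\,M_j(ts)-1)/t$ would preserve a common proper parabolic subalgebra $\fp_t$. Along
some sequence $t\to 0$, the $\fp_t$ converge to a proper parabolic subalgebra $\fp$, which is
preserved by the limits $\mathrm{ad}\Per_j(s)$. Since $\fp$ is its own normalizer, it contains
every $\Per_j(s)$, and hence $\xi_1$ and $\xi_2$. This is a contradiction.
\end{proof}

\section{Generic immersivity of the monodromy map}\label{sec-main}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
Suppose that $3g-3+d>0$, and let $\theta$ be the map in \eqref{theta}.
\begin{enumerate}
\item If $d\geq 1$ and $gn<3g-3+d$, then $\theta$ is nowhere an immersion.

\item If $gn\geq 3g-3+d$, and either $d\geq 2$ or $g=d=1$, then $\theta$ is generically an
immersion.

\item Let $g\geq 2$ and $n\geq 3$. If $d=0$, then $\theta$ is generically an immersion. If
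$d=1$, then $\theta$ factors through the forgetful map
$\cS^{\rm ir}_{g,1}/G\to\cS^{\rm ir}_{g,0}/G$, whose fibers have dimension one, and the induced
map is generically an immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\geq 1$, equation \eqref{dimS} gives
$$
\dim\cS-\dim G^N\,=\,3g-3+d-gn.
$$
If this number is positive, then $\dd M$ has a nonzero kernel at every point. Now (1) follows
from Lemma \ref{lem-kernel}.

Next we show that $\theta$ is generically an immersion as soon as one spanning system exists. We
may assume that $\cS^{\rm ir}$ is nonempty, and hence dense and connected. By Proposition
\ref{prop-period}, some $M$ is an immersion on a nonempty open set, and this set meets
$\cS^{\rm ir}$. By Lemma \ref{lem-kernel}, the points of $\cS^{\rm ir}$ over which $\theta$ is
not an immersion are locally the common zeros of the maximal minors of $\dd M$. So they form a
proper closed analytic subset of the connected manifold $\cS^{\rm ir}$, and such a subset is
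nowhere dense.

Thus we need only find one pair $(X,D)$ with a spanning family of $n$ forms. For this we use
the three lemmas proved below.

Suppose that $g=1$ and $1\leq d\leq n$. On an elliptic curve with one marked point, the single
form $\dd z$ is spanning by \eqref{dimQ}. Apply Lemma \ref{lem-poles} $n-1$ times, adding $d-1$
points in all.

Suppose that $g\geq 2$ and $d\geq 2$. The inequality in (2) reads $d\leq 3+g(n-3)$, and it forces
$n\geq 3$. Start from the triple of Lemma \ref{lem-hyp} with $\min(d,3)$ marked points. Apply
Lemma \ref{lem-poles} $n-3$ times to add the remaining points. This proves (2).

Suppose that $g\geq 2$, $n\geq 3$ and $d=0$. Take the triple of Lemma \ref{lem-trig} together
with $n-3$ zero forms. This proves (3) for $d=0$.

Finally, let $g\geq 2$ and $d=1$. Then $H^0(X,K_X(D))=H^0(X,K_X)$ by the residue theorem. So
$\cS_{g,1}$ is the pullback of $\cS_{g,0}$ by the forgetful submersion $\cT_{g,1}\to\cT_{g,0}$,
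which has one-dimensional fibers. Using the same base point and the same $2g$ loops, the map $M$
for $d=1$ is locally the composition of $\cS_{g,1}\to\cS_{g,0}$ with the map $M$ for $d=0$. The
latter has just been shown to be generically an immersion into $G^{2g}$. Passing to the
quotients by $G$ as in Lemma \ref{lem-kernel} completes the proof.
\end{proof}

\subsection{Spanning families}

The left side of \eqref{span} is always contained in the right side. By \eqref{dimQ}, a family
is therefore spanning once the left side contains $3g-3+d$ independent elements.

\begin{lemma}\label{lem-poles}
Let $\omega_1,\ldots,\omega_m$ be spanning for $(X,D)$, with $D$ nonempty, and let
$0\leq e\leq g$. Then there are a set $E\subset X\setminus D$ of $e$ points and a form $\omega$
such that $\omega_1,\ldots,\omega_m,\omega$ is spanning for $(X,D+E)$.
\end{lemma}

\begin{proof}
The evaluations at the points of $X\setminus D$ span the $g$--dimensional dual of $H^0(X,K_X)$.
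So we can choose a set $E$ of $e$ such points at which holomorphic forms take arbitrary
prescribed values. For each $p\in E$, take a differential of the third kind with poles at $p$
and at a point of $D$. Their sum $\omega\in H^0(X,K_X(D+E))$ has a simple pole at every point
of $E$.

Let $q\in H^0(X,K_X^2(D+E))$. The meromorphic form $q/\omega$ is regular at the points of $E$, so
it agrees there with some $\alpha\in H^0(X,K_X)$. Then $q-\alpha\omega$ has no pole on $E$. Hence
it lies in $H^0(X,K_X^2(D))=\sum_i\omega_i\cdot H^0(X,K_X)$.
\end{proof}

\begin{lemma}\label{lem-hyp}
For $g\geq 2$ and $d\in\{2,3\}$, some $(X,D)\in\cT_{g,d}$ carries a spanning triple.
\end{lemma}

\begin{proof}
Let $X$ be the hyperelliptic curve $y^2=x^{2g+d-1}-x$, which has genus $g$. Let $D$ consist of
the point over $x=0$ and the $d-1$ points over $x=\infty$. The forms
$$
\frac{\dd x}{y},\qquad \frac{x^{g+d-3}\,\dd x}{y},\qquad \frac{\dd x}{x}
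$$
lie in $H^0(X,K_X(D))$. Their products with the holomorphic forms $x^i\,\dd x/y$,
$0\leq i\leq g-1$, are
$$
\frac{x^l\,\dd x^2}{y^2}\quad(0\leq l\leq 2g+d-4)\qquad\text{and}\qquad
\frac{x^{i-1}\,\dd x^2}{y}\quad(0\leq i\leq g-1).
$$
These $3g-3+d$ differentials are independent, because $1$ and $y$ are independent over $\CC(x)$.
\end{proof}

The last lemma is needed only for part (3) of the theorem.

\begin{lemma}\label{lem-trig}
For $g\geq 2$, some $X\in\cT_{g,0}$ carries a spanning triple.
\end{lemma}

\begin{proof}
Write $g=a+b+2$, with $b\geq 0$ and $k:=a-b\in\{0,1\}$. Choose polynomials $f$ and $h$, of
degrees $a+2+k$ and $b+2-k$, such that $fh$ has $g+2$ distinct roots. Let $X$ be the compact
Riemann surface of
$$
y^3\,=\,f(x)/h(x).
$$
The degree three map $x$ is totally ramified over the roots of $fh$. It is unramified elsewhere,
including over $\infty$, because $\deg f-\deg h=3k$. By the Riemann--Hurwitz formula, $X$ has
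genus $g$.

Put $\alpha=y\,\dd x/f$. The orders of $\alpha$ and $y\alpha$ are $0$ and $1$ over the roots of
$f$; they are $1$ and $0$ over the roots of $h$; and they are $a$ and $b$ over $\infty$. Both
forms are regular elsewhere. Hence the forms
$$
x^i\alpha\quad(0\leq i\leq a),\qquad x^jy\alpha\quad(0\leq j\leq b)
$$
are holomorphic. We claim that the triple
$$
\alpha,\qquad x^by\alpha,\qquad (x^a+y)\alpha
$$
is spanning. Write the left side of \eqref{span} as $L\alpha^2$, with $L$ a space of meromorphic
functions.

Multiplying by the first two members of the triple shows that $L$ contains
$$
x^i,\qquad x^jy,\qquad x^{b+i}y,\qquad x^{b+j}y^2.
$$
In particular, it contains $x^ly$ for $0\leq l\leq a+b$. The third member gives $x^{a+i}+x^iy$
and $x^{a+j}y+x^jy^2$, so $L$ contains $x^{a+i}$ and $x^jy^2$ as well. Altogether $L$ contains
$$
x^l\ \ (0\leq l\leq 2a),\qquad x^ly\ \ (0\leq l\leq a+b),\qquad x^ly^2\ \ (0\leq l\leq 2b).
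$$
These $3(a+b)+3=3g-3$ functions are independent, because $1$, $y$ and $y^2$ are independent over
$\CC(x)$.
\end{proof}

\end{document}
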